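\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\bC}{{\mathbb{C}}}
\newcommand{\bQ}{{\mathbb{Q}}}
\newcommand{\bP}{{\mathbb{P}}}
\newcommand{\bZ}{{\mathbb{Z}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\cG}{{\mathcal{G}}}
\newcommand{\cV}{{\mathcal{V}}}
\newcommand{\ggamma}{\overline{\gamma}}
\newcommand{\kbar}{{\overline{k}}}
\newcommand{\Hbar}{{\overline{H}}}
\newcommand{\reg}{{\mathrm{reg}}}
\newcommand{\mmax}{\mu_{\max}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ses}{ses}
\DeclareMathOperator{\wid}{wd}
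\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dv}{div}

\title[Almost linear Galois descent for the gonality]{Almost linear Galois descent for the gonality of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, in characteristic zero, a curve with a rational point and geometric gonality $d$ has gonality at most $d^{1+o(1)}$ over its ground field. The bound is deduced from a Galois descent theorem for linear systems on varieties of arbitrary dimension.
\end{abstract}

\maketitle

\section{Introduction}

By a curve over a field $k$ we mean a smooth, projective and geometrically connected one. The gonality $\gamma$ of a curve $C$ is the least degree of a non-constant function in $k(C)$, and its geometric gonality $\ggamma$ is the least degree of a non-constant function in $\kbar(C)$. Thus $\ggamma\le\gamma$. The problem of Galois descent for the gonality is to decide how far apart these numbers can be.

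Ro\'e and Xarles \cite{RX} proved that, over a perfect field, $\gamma=\ggamma$ whenever the geometric gonal map is unique and $C$ has a rational divisor of odd degree. Without uniqueness, equality can fail. Without a condition on rational divisors there is no bound at all, since genus one curves over $\bQ$ have unbounded gonality \cite{Cl}. The best general bound we know of in the literature comes from the Castelnuovo--Severi inequality.

\begin{thm*}[Poonen, {\cite[Theorem 2.5]{Po}}]
If $k$ is perfect, $C(k)\neq\emptyset$ and $\ggamma>2$, then $\gamma\le(\ggamma-1)^2$.
\end{thm*}

Our main result is that in characteristic zero the true exponent is $1$.

\begin{thm}\label{main}
For every $\varepsilon>0$ and every integer $i\ge1$ there is a constant $c(\varepsilon,i)$ with the following property. If a curve over a field of characteristic zero has a rational divisor of degree $i$, then
$$\ggamma\le\gamma\le c(\varepsilon,i)\,\ggamma^{\,1+\varepsilon}.$$
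In particular $\gamma=\ggamma^{\,1+o(1)}$ for curves with a rational point, uniformly in the field and in the genus.
\end{thm}

A curve with infinitely many points of degree at most $e$ over a number field has $\ggamma\le 2e$, by Frey's theorem \cite{Fr}. So we obtain:

\begin{cor}
Let $C$ be a curve with a rational point over a number field $k$. If $C$ has infinitely many points of degree at most $e$ over some finite extension of $k$, then it has infinitely many points of degree at most $c(\varepsilon,1)(2e)^{1+\varepsilon}$ over $k$.
\end{cor}

To prove Theorem \ref{main} we show that all the conjugates of a gonal map are restrictions of functions on a single $k$-variety, which has dimension at most $\lceil 1/\varepsilon\rceil$ and a small canonical class. We then apply the following result.

\begin{thm}\label{variety}
Let $S$ be a smooth projective geometrically integral variety of dimension $n\ge1$ over a field $k$ of characteristic zero, with a zero-cycle of degree $i\ge1$. Let $H$ be a big and base-point-free divisor on $S_\kbar$, and let $\Hbar$ be the average of its Galois conjugates. Then there is a non-constant $u\in k(S)$ whose polar divisor $D$ satisfies
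$$c(n,i)\bigl(K_S+(n+2)\Hbar\bigr)-D\quad\text{is pseudo-effective.}$$
The same holds, with the same $u$, on every smooth blow-up of $S_\kbar$.
\end{thm}

The constant does not depend on the number of conjugates of $H$, nor on its volume. For this reason the proof has to bound the rank and the torsion of certain N\'eron--Severi groups, including those of Calabi--Yau varieties of unbounded degree.

Several ideas come from recent work on such varieties. Xu \cite{Xu} bounds the Picard number of smooth $K$-trivial varieties by means of fractional polarizations, Seshadri constants and jets along the diagonal. We use these tools too, but our rank estimate (section \ref{sec:rank}) has no hypothesis on the canonical class and is proved by reduction modulo $p$. The torsion estimate (section \ref{sec:torsion}) adapts the strategy of diagonal quotients used in \cite{OA2} to bound canonical indices. Section \ref{sec:fib} contains preliminaries, and Theorems \ref{variety} and \ref{main} are proved in sections \ref{sec:descent} and \ref{sec:hulls}.

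The proof depends on four theorems which are so far available as preprints of 2026. They are stated at the beginning of section \ref{sec:torsion}. Our constants are not effective, and we do not treat positive characteristic.

\section{Seshadri constants and fibrations}\label{sec:fib}

Both theorems reduce at once to finitely generated fields, so we assume that $k\subset\bC$ is finitely generated. Geometric notions refer to $\bC$, and \emph{invariant} means invariant under $\Aut(\bC/k)$. Divisors may have rational coefficients, and $D\preceq D'$ means that $D'-D$ is pseudo-effective. Pull-backs to blow-ups keep their names. The letter $c$ denotes constants which depend only on the dimension and may change from line to line.

Given a movable curve class $\alpha$, we write $\deg D=D\cdot\alpha$. Slopes of sheaves are taken with respect to $\alpha$, and $\mmax$ is additive in tensor products \cite{GKP}.

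For a divisor $D$ on a smooth projective $n$-fold $S$, let $\ses(D)$ be its moving Seshadri constant at a very general point $x$, and let the width $\wid(D)$ be the supremum of $\mult_xD'$ over effective $D'\sim_\bQ D$. Then $\ses\le\vol^{1/n}\le\wid$, and $\ses$ is continuous and monotone for $\preceq$. If $D$ is integral and $\ses(D)>n+1$, then $h^0(K_S+D)\ge2$; see \cite[\S6]{ELMNP}. Taking the determinant of a generically generated jet bundle gives
\begin{equation}\label{jets}
\ses(D)\ge1\ \Longrightarrow\ K_S+(n+1)D\succeq0 .
\end{equation}

We call a semiample divisor $Q$ \emph{adjoint} if $\ses(Q)\ge1$ and $K_S\preceq Q+N$ for some effective $N$ contracted by $Q$. In that case a nef divisor which is $\preceq Q+N$ is also $\preceq Q$.

The main example is the following. Let $M$ be semiample and big with $\ses(K_S+M)\ge1$. By \cite{BCHM}, $K_S+M$ has a terminal minimal model $S'$. After blowing up, $K_S+M=Q+N$, where $Q$ is semiample and pulled back from $S'$, and the components of $N\ge0$ are the divisors exceptional over $S'$. We call $Q$ the \emph{positive part} of $K_S+M$.

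\begin{lem}\label{count}
Let $A$ be ample on a normal projective $n$-fold $V$, and let $\ell$ be a general complete intersection curve for a very ample multiple $aA$. Let $\cV$ be a bundle on $V_\reg$ such that the line subbundles of $\cV|_\ell$ have degree at most $tA\cdot\ell$, with $t\ge1$. Then a space of sections of $\cV$ of generic rank $r$ has dimension at most $r(t^nA^n/n!+O(t^{n-1}))$. The error term does not depend on $\cV$.
\end{lem}

\begin{proof}
Filter the space by the orders of vanishing $j_1,\dots,j_{n-1}$ along the flag that defines $\ell$. Each graded piece is a space of sections of $\cV(-a\sum j_\nu A)|_\ell$ of generic rank at most $r$. It is zero if $a\sum j_\nu>t$, and otherwise has dimension at most $r((t-a\sum j_\nu)A\cdot\ell+1)$. Now add these bounds.
\end{proof}

\begin{lem}\label{cotangent}
Let $Q$ be adjoint.
\begin{enumerate}
\item For $\alpha=Q^{n-1}$ we have $\mmax(\Omega_S)\le cQ^n$.
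\item For some $a\ge1$, the bundle $\Sym^a\Omega_S\otimes\cO(a(K_S+cQ))$ is generically generated by its sections. Hence $\mu_{\min}(\Omega_S)\ge-c\deg(Q+N)$ for every movable class.
\end{enumerate}
\end{lem}

\begin{proof}
Let $A\succeq Q$ be ample and close to $Q$, so that $K_S\cdot A^{n-1}\le2A^n$. Use the class $A^{n-1}$. If the maximal destabilizing subsheaf $\cF\subset T_S$ has positive degree, Miyaoka's theorem \cite{SB} gives a curve of $A$-degree at most $2nA^n/\deg\cF$ through a very general point. Since $\ses(A)\ge1$, we get $\mmax(T_S)\le2nA^n$. Hence $\mmax(\Omega_S)\le cA^n$, and (1) follows in the limit.

For $b$ large and divisible, $L=2bA$ separates the jets of order $<b$ at a general point. Put $L'=\Lambda bA$, and let $V_j\subset H^0(S\times S,L\boxtimes L')$ consist of the sections vanishing to order $j$ along the diagonal. Then
$$\dim V_0/V_b\ge h^0(L')\sum_{j<b}\rk\Sym^j\Omega_S .$$
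Let $r_j$ be the generic rank of $V_j/V_{j+1}\subset H^0(\Sym^j\Omega_S(L+L'))$. By lemma \ref{count} and the Mehta--Ramanathan theorem, $\dim V_j/V_{j+1}\le(1+c/\Lambda)r_jh^0(L')$. So $r_j\ge(1-c/\Lambda)\rk\Sym^j\Omega_S$ for some $j\in[b/2,b)$.

Fix $\Lambda$ large in terms of $n$. A system of forms of degree $j$ on $\bP^{n-1}$ with such small codimension has multiplicity $<j/(n+2)$ at every point. Averaging general members, we obtain on $\bP(\Omega_S)$ an effective divisor $\Gamma\sim_\bQ\xi+c'A$, with $\xi$ the tautological class and $c'\le c$, such that $(n+1)\Gamma$ is klt on the general fibre. Now
$$K_{\bP(\Omega_S)/S}+(n+1)\Gamma\sim_\bQ\xi+K_S+(n+1)c'A .$$
Apply the weak positivity of direct images (see \cite{Ho}) on a smooth finite cover of $S$ where $c'A$ becomes integral. It shows that $\Omega_S$ twisted by $K_S+(n+1)c'A$ is weakly positive, which gives (2).
\end{proof}

For a fibration $f:S\to B$ of smooth projective varieties, we denote by $F$ the general fibre and by $m$ its dimension. Let $\Omega_f$ be the dual of $\ker df\subset T_S$. A divisor is $f$-exceptional if its image has codimension at least $2$.

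Let $\cG$ be a reflexive sheaf on $S$, and let $\cV\subset f_*\cG$ have rank $h$. If a prime divisor $D$ dominates a prime divisor $b\subset B$, let $\lambda(D)$ be the largest sum of the orders along $D$ of the elements of a basis of $\cV$ at the generic point of $b$.

\begin{lem}\label{wronski}
Suppose that $f$-exceptional divisors have degree $0$, and that the nonzero elements of the general fibre of $\cV$ vanish to order at most $e$ at a general point of $F$. Then
$$\deg f^*\det\cV+\sum_D\lambda(D)\deg D\le h\,\mmax(\cG)+he\max(0,\mmax(\Omega_f)).$$
\end{lem}

\begin{proof}
Filter $f^*\cV$ by the order of vanishing along the relative diagonal. Generically, the graded pieces embed in $\Sym^j\Omega_f\otimes\cG$ with $j\le e$. Let $h_j$ be their ranks. We get a nonzero rational map
$$f^*\det\cV\to\bigotimes_j\textstyle\bigwedge^{h_j}(\Sym^j\Omega_f\otimes\cG).$$
Its coordinates are Wronskians of a basis of $\cV$ with respect to local sections of $\ker df$. So it is regular along every divisor that is not $f$-exceptional. These vector fields are tangent to $D$, so it vanishes to order at least $\lambda(D)$ along $D$. Compare slopes.
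\end{proof}

The first half of the next proof is the method of Nakamaye and Hwang--Keum \cite{HK}.

\begin{lem}\label{fibration}
Fix an increasing function $\phi$. Let $Q$ be adjoint with $\ses(Q)\le2$. After blowing up $S$, there are a fibration $f:S\to B$ with $m\ge1$, an ample divisor $P_B$ on $B$, and a number $w$ bounded in terms of $n$ and $\phi$, such that
$$\wid(Q|_F)\le w,\qquad\ses(P_B)\ge\phi(w),\qquad f^*P_B\preceq Q .$$
(If $B$ is a point, $P_B=0$ and the second condition is omitted.) The $f$-exceptional divisors are exceptional over the original $S$. The field $\bC(B)$ is stable under the automorphisms of $S$ that preserve the class of $Q$. If $S$ and $Q$ are defined over $k$, so are $f$ and $P_B$.
\end{lem}

\begin{proof}
For $\Lambda\ge3$, consider the families of pointed irreducible curves $(\ell,x)$ with $Q\cdot\ell<\Lambda\mult_x\ell$ whose marked points are dense in $S$. The functions that are constant on their general members define a rational fibration $f_\Lambda$ with $m\ge1$.

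Concatenate such curves, starting from a general point $x$, until the dimension of the set reached stops growing. This gives a subvariety $Z(x)$ with $Z(y)=Z(x)$ for general $y\in Z(x)$. So $Z(x)$ is the fibre $F$, and $m$ steps suffice. Let $D_x\sim_\bQ Q|_F$ be a family of effective divisors on $F$. If $(\ell,y)$ is a link of a general chain from $x$, the differentiation lemma \cite[5.2.13]{La} gives $\mult_\ell D_x\ge\mult_yD_x-\Lambda$. Since $D_x$ does not contain $F$, we obtain $\wid(Q|_F)\le w:=n\Lambda$.

The fibration $f_\Lambda$ changes at most $n$ times as $\Lambda$ grows. So we may choose a bounded $\Lambda$ with $f:=f_\Lambda=f_{\Lambda'}$, where $\Lambda'$ is any prescribed function of $\Lambda$. Flatten $f$ over a smooth base $B$, and then resolve. The divisor $P=f_*(Q^{m+1})$ is nef.

Let $x$ be very general, let $\Gamma$ be a curve through $f(x)$, and let $S_\Gamma$ be the main component of its preimage. On the blow-up of $x$, with exceptional divisor $E_x$, cut the strict transform of $S_\Gamma$ by $m$ general members of a multiple of an ample class close to $Q-E_x$. The resulting curve is irreducible and not vertical, so the ratio of its degree to its multiplicity at $x$ is at least $\Lambda'$. In the limit this says $P\cdot\Gamma\ge\Lambda'\mult_{f(x)}\Gamma$. Thus $\ses(P)\ge\Lambda'$.

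Take any movable class pulled back from the original $S$. By lemma \ref{cotangent} and \eqref{jets},
$$\mmax(\Omega_f)\le c\deg(Q+N)-\deg f^*K_B\le c\deg(Q+N)+\frac c{\Lambda'}\deg f^*P .$$
The sheaf $f_*\cO(aQ)$ has first Chern class $a^{m+1}P/(m+1)!+O(a^m)$, and its rank is asymptotically at most $(aw)^m/m!$. So lemma \ref{wronski} gives, in the limit,
$$\deg f^*P\le c(w)\Bigl(\deg(Q+N)+\frac1{\Lambda'}\deg f^*P\Bigr).$$
For $\Lambda'$ large in terms of $w$, we deduce from \cite{BDPP} and the negativity lemma that $f^*P\preceq2c(w)(Q+N)$, hence $f^*P\preceq2c(w)Q$. Let $P_B$ be a small ample perturbation of $P/4c(w)$. The last assertions hold because $f_\Lambda$ is canonical.
\end{proof}

\begin{lem}\label{overbase}
Let $(S,\Delta)$ be klt, let $f:S\to B$ be a fibration, and let $P$ be ample on $B$ with $\ses(P)>2n$. Suppose that $K_S+\Delta+f^*P$ is big. Then, over a dense open subset of $B$, its minimal model is a relative minimal model. In particular its positive part restricts to the positive part of $K_F+\Delta|_F$.
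\end{lem}

\begin{proof}
There is a dense open set $B^0$ such that every curve meeting $B^0$ has $P$-degree $>2n$. Consider a step of the program which contracts a curve meeting $f^{-1}(B^0)$. Then $f^*P$ is nonnegative on its ray, so the ray is $(K_S+\Delta)$-negative. By \cite{Ka2} it contains a curve meeting $f^{-1}(B^0)$ on which $-(K_S+\Delta)$, and hence $f^*P$, has degree at most $2n$. This curve is vertical. So $f^*P$ vanishes on the ray, and the step takes place over $B^0$.
\end{proof}

\section{The rank of the N\'eron--Severi group}\label{sec:rank}

Consider a sequence of smooth projective $n$-folds $S$, over varying fields $k$, each with an invariant movable class $\alpha$. We omit the index, pass to subsequences freely, and use \emph{bounded} to mean bounded along the sequence. The \emph{height} of a function is the degree of its polar divisor. We call $(S,\alpha)$ a \emph{gap sequence} if
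\begin{enumerate}
\item[(a)] $\mmax(\Omega_S)$ is bounded above;
\item[(b)] there is a nef $k$-divisor $P$ of bounded degree with $\ses(P)\ge1$;
\item[(c)] the least height of a non-constant element of $k(S)$ tends to infinity.
\end{enumerate}
These conditions survive blow-ups, whose exceptional divisors have degree $0$. A divisor is \emph{small} if it is effective, invariant and of bounded degree. In this section we prove:

\begin{prop}\label{rank}
For a gap sequence there is a small divisor $E$ such that the quotient of $\NS(S)$ by the components of $E$ has bounded rank.
\end{prop}

We first choose a fibration. We may assume that $P$ is ample. We have $\ses(K_S)<1$, since otherwise $|(n+3)K_S|$ would contradict (c). By \eqref{jets} and continuity, there is a rational $t\in(0,n+3]$ such that the positive part $Q_0$ of $K_S+tP$ has $1\le\ses(Q_0)\le2$. Apply lemma \ref{fibration} to $Q_0$ with $\phi=2n+1$. Since $f^*\Omega_B\subset\Omega_S$, either $B$ is a point or $(B,f_*\alpha)$ is a gap sequence. So $\deg f^*K_B$, $\mmax(\Omega_f)$ and the degree of the ramification divisor $R_f$ are bounded.

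Put $M=tP+f^*P_B$ and write $K_S+M=Q+N$, with minimal model $S'$. Then $Q$ and $N$ have bounded degree and $Q_0\preceq Q\preceq3Q_0$. Therefore
\begin{equation}\label{fibre}
\ses(Q|_F)\ge1,\qquad\wid(Q|_F)\le c .
\end{equation}
By lemma \ref{overbase}, $S'$ has a general fibre $F'$, which is terminal, and $N|_F$ is exceptional over $F'$. Put $F^0=F'_\reg$. After blowing up, we may assume that $N$ and the preimage of a divisor containing the critical values of $f$ have together simple normal crossings.

We shall spread out these data and reduce them at general closed points, of residue characteristic $p$. Let $\Phi$ be the absolute Frobenius. A fixed divisor which is pseudo-effective on a dense set of reductions is pseudo-effective, because covering families of curves spread out.

\begin{lem}\label{frob}
There is a dense open set $U\subset S'_\reg$ such that the following holds for general reductions, with integers $l,l_1,l_2\le cp$.
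\begin{enumerate}
\item On $S$ there is a map $\psi:\cO(-G)^n\to\Phi^*\Omega$ with $\det\psi\neq0$, where $G=(n+2)pK_S+lQ$.
\item On $S'_\reg$ there are maps $\Phi^*\Omega\to\cO(l_1Q)^n\to\Phi^*\Omega(l_2Q)$ whose composite is multiplication by a section $z\ne0$ of $l_2Q$. The divisor of $z$ is reduced on $U$ and on the general fibre of $U$.
\item Multiplication by $z$ kills $H^1(S'_\reg,\Phi^*\Omega)$.
\end{enumerate}
\end{lem}

\begin{proof}
By lemma \ref{cotangent}, for large $j$ the bundles $\Sym^j\Omega(jK_S+lQ)$, with $l\approx cj$ divisible, are generated together with their $1$-jets over a fixed open set. This remains true after twisting by a fixed divisor. For $j=n(p-1)+p$, the Cartier operator of the tangent spaces is a surjection
$$\Sym^j\Omega\to\Phi^*\Omega\otimes\cO((p-1)K_S).$$
It sends $(x_1\cdots x_n)^{p-1}x_\nu^p$ to $\Phi^*x_\nu$ and the other monomials to $0$. Taking $n$ general sections gives (1).

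On $S'$ we have $Q-K_{S'}=M$, which is big. Multiplying $\psi$ and its adjugate by general sections of suitable combinations of $M$ and $Q$ gives (2).

The variety $S'$ is Cohen--Macaulay and smooth in codimension $2$, so $H^1(S'_\reg,l_1Q)=H^1(S',l_1Q)$. The higher direct images of $\cO_{S'}$ on the ample model of $Q$ vanish. So this group is zero for large divisible $l_1$, uniformly in $p$, and (3) follows.
\end{proof}

Put $\nu=1+(n-1)(n+2)$ and $s=1/2\nu$. Fix an integer $\Lambda\le c$ with $(n-1)l\le\Lambda p$, and put
$$\Theta=K_S+M+\Lambda Q=(\Lambda+1)Q+N .$$
A component $D$ of $N$, or of a reducible fibre over a divisor of $B$, is called \emph{negative} if it is a fixed component of all multiples of $\Theta+sD$. All the components of $N$ are negative.

\begin{lem}\label{negative}
The sum of the negative divisors is small.
\end{lem}

\begin{proof}
The divisor of $\det\psi$ has class $pK_S+nG\preceq cp(Q+N)$. So it suffices to show that $\det\psi$ vanishes to order at least $p/2$ along each negative $D$.

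Some step of the minimal model program for $K_S+M+\Lambda Q+sD$ contracts $D$. On the model where this happens, let $\ell$ be a general complete intersection curve in a general fibre of the contraction of $D$. Then
\begin{equation}\label{neg}
D\cdot\ell<0,\qquad Q\cdot\ell\ge0,\qquad(K+\Lambda Q+sD)\cdot\ell<0 .
\end{equation}
The curve $\ell$ avoids any given subset of codimension $3$. Take the minimal resolution in codimension $2$, and replace $D$, $Q$, $\ell$ by their strict transforms. The new divisors $K$, $D$, $Q$ are at most the pull-backs of the old ones. So \eqref{neg} persists, and $\ell$ now lies in the smooth locus.

The sections of $\Phi^*\Omega^{n-1}((n-1)G)$ given by $\bigwedge^{n-1}\psi$ are regular on this smooth locus, as one sees on a common resolution. Pulling back $\Omega^{n-1}\to\omega_D$ by $\Phi$ gives a map
$$\Phi^*\Omega^{n-1}\to\cO_{pD}(p(K+D)),$$
surjective at the generic point of $D$. Suppose that $\det\psi$ has order $<p/2$ along $D$. It kills the cokernel of $\bigwedge^{n-1}\psi$, so the image of one of our sections has order $a<p/2$. Restricting its leading term to $\ell$, we find
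$$\bigl(\nu pK+(p-a)D+(n-1)lQ\bigr)\cdot\ell\ge0 .$$
This contradicts \eqref{neg}.
\end{proof}

The next lemma replaces a vector bundle of large rank by a divisor. It is the heart of this section.

\begin{lem}\label{koszul}
Let $X$ be a smooth variety over an algebraically closed field $\kappa$. Let $\cV$ be a bundle on $X$, and $W\subset H^1(\cV)$ a finite-dimensional subspace. Let $\sigma:\cO^R\to\cE$ be an injection of bundles of rank $R$ such that $W\otimes\kappa^R$ dies in $H^1(\cV\otimes\cE)$. Put $Z=\lfloor\frac2R\dv\det\sigma\rfloor$. Then the image of $W$ in $H^1(\cV(Z))$ has dimension at most
$$2h^0(\cV\otimes\cE\otimes\cE)/R^2 .$$
\end{lem}

\begin{proof}
Let $\cV_\eta$ be the constant sheaf of rational sections. Represent $W$ by polar parts, through a linear map $\pi:W\to H^0(\cV_\eta/\cV)$. By hypothesis there is a linear map $\theta:W\otimes\kappa^R\to\cV_\eta\otimes\kappa^R$ such that $\pi'=\pi\otimes1-\theta$ takes values in $H^0(\cV\otimes\cE/\cV^R)$.

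Put $\mathcal P=H^0(\cV_\eta/\cV(Z))$, and let $I$ be the image of $\pi'$ in $\mathcal P\otimes\kappa^R$. It surjects onto the image of $W\otimes\kappa^R$ in $H^1(\cV(Z))\otimes\kappa^R$. So it is enough to prove $\dim I\le2h/R$, where $h=h^0(\cV\otimes\cE\otimes\cE)$.

Tensor with a second copy of $\kappa^R$, and indicate by subscripts the factors involved. On $W\otimes\kappa^R\otimes\kappa^R$, the difference $\pi'_{12}-\pi'_{13}$ is the polar part of $\theta_{13}-\theta_{12}$. Hence the latter takes values in $H^0(\cV\otimes\cE\otimes\cE)$. So $\pi'_{12}=\pi'_{13}$ on a subspace of codimension at most $h$, and
\begin{equation}\label{lower}
\dim(I_{12}\cap I_{13})\ge R\dim I-h .
\end{equation}

Now filter $\mathcal P$ lexicographically: by the prime divisor $D$, by the order of the pole along $D$, by a local basis of $\cV$, and by the valuation of $\kappa(D)$ attached to a full flag. The graded pieces have dimension at most one, so those of $I$ are subspaces $I_\beta\subset\kappa^R$.

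By the definition of $Z$, fewer than $R/2$ of the elementary divisors of $\sigma$ at $D$ exceed the coefficient of $D$ in $Z$. So the leading coefficients of any given higher order lie in a $\kappa(D)$-subspace of $\kappa(D)^R$ of dimension $<R/2$. Therefore $\dim I_\beta\le R/2$. The graded pieces of $I_{12}\cap I_{13}$ lie in $I_\beta\otimes I_\beta$. Thus $\dim(I_{12}\cap I_{13})\le\frac R2\dim I$, and \eqref{lower} finishes the proof.
\end{proof}

\begin{lem}\label{horizontal}
Modulo the components of a small divisor, the image of $\NS(S)$ in $H^2(F,\bC)$ has bounded rank.
\end{lem}

\begin{proof}
We first bound some spaces of sections. Blow up a very general point $x\in F'$, and let $\ell$ be a general complete intersection curve for an ample class close to $Q-\frac12E_x$. Then $\ell\subset F^0$, and $Q\cdot\ell\le c\mult_x\ell$ by \eqref{fibre}. Suppose that $\cG$ is a bundle on $F^0$ whose line subbundles on $\ell$ have degree at most $cQ\cdot\ell$. Its sections vanish to order at most $c$ at $x$, so
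\begin{equation}\label{sections}
h^0(F^0,\cG)\le c\rk\cG .
\end{equation}
This also holds for general fibres of general reductions.

By lemma \ref{cotangent} and the inequality $K_{S'}\preceq Q$, \eqref{sections} applies to tensor powers of $\Omega_{F^0}$ of bounded order, twisted by divisors $\preceq cQ$. In characteristic $p$, lemma \ref{frob}(2) shows that $\Phi^*\Omega|_\ell$ is filtered by line bundles of degree at most $cpQ\cdot\ell$.

Shrink $U$ so that the Seshadri constant of $Q$ exceeds $1/2$ on it. For a suitable $l_3\le cp$, the bundle $\Phi_*\cO(l_3Q)$ is then generated over $U$, together with its $1$-jets. Choose $R=p^n$ general sections and multiply them by $z$. This gives, on $S'_\reg$, an injection
$$\sigma:\cO^R\to\cE:=\Phi_*\cO((l_2+l_3)Q).$$
By lemma \ref{frob}(3), $H^1(\Omega)\otimes\kappa^R$ dies in $H^1(\Omega\otimes\cE)$. The canonical filtration of $\Phi^*\cE$ has as quotients the truncated symmetric powers of $\Omega$, of order at most $np$, twisted by $(l_2+l_3)Q$. So \eqref{sections} applies to $\Omega_{F^0}\otimes\cE\otimes\cE$.

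Put $Z=\lfloor\frac2R\dv\det\sigma\rfloor$. The multiplicities of $\det\sigma$ on $U$, and on its general fibre, are at most $R/p$. So $Z$ is supported outside $U$. Also $\frac1Rc_1(\cE)=\frac{l_2+l_3}pQ+\frac{p-1}{2p}K_{S'}$, so $Z\preceq cQ$. Hence a single divisor $Z$ of characteristic zero occurs for a dense set of reductions.

By lemma \ref{koszul}, the Chern classes of the divisors of $S$ span a space of dimension at most $c$ in $H^1(F^0,\Omega_{F^0}(Z))$. This holds for the general fibre of each of these reductions, and hence in characteristic zero, where we work from now on.

If the class of a divisor $\sum a_DD$ with complex coefficients dies in this group, there is a rational form $\omega$ on $F^0$ such that $\omega-\sum a_D\,d\log t_D$ lies locally in $\Omega(Z)$. Here $t_D$ is a local equation of $D$. Then $d\omega\in H^0(F^0,\Omega^2(2Z))$, a space of dimension at most $c$. If $d\omega=0$, the class is zero in $H^2(F^0\setminus Z,\bC)$.

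Let $\rho$ be the rank of the image of $\NS(S)$ in $H^2(F^0,\bC)$, and let $\Sigma$ be the set of horizontal components of $Z$. By the Gysin sequence and monodromy invariance, $\Sigma$ spans a subspace of dimension at least $\rho-c$.

It remains to make $\Sigma$ invariant. Let $\Sigma'$ be a Galois conjugate. Relations among the classes of $\Sigma\cup\Sigma'$ are residues of logarithmic $1$-forms, so $|\Sigma\cup\Sigma'|\le\rho+c$ by \eqref{sections}. Thus $|\Sigma\setminus\Sigma'|\le c$. The divisors which belong to at least half of the conjugates of $\Sigma$ therefore include all but $c$ elements of $\Sigma$, and their sum is small. Add the components of $N$, whose sum is small by lemma \ref{negative}.
\end{proof}

\begin{lem}\label{vertical}
There is a small divisor which contains all the $f$-exceptional divisors, and all but at most one of the components over each prime divisor of $B$.
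\end{lem}

\begin{proof}
Put $\cV_a=f_*\cO(a\Theta)$, of rank $h_a$, for $a$ large and divisible. It contains $f_*\cO(a(\Lambda+1)Q)$ with the same rank, so its degree is at least $-o(ah_a)$. By lemma \ref{wronski} and \eqref{fibre}, the sum $\sum\lambda_a(D)\deg D/(ah_a)$ is bounded. Fix $a$, and call $D$ \emph{deep} if $\lambda_a(D)$ or $\lambda_{2a}(D)$ is at least $sah_a/4$. The sum of the deep divisors is small. So are the sums of the negative, the multiple and the $f$-exceptional ones.

Suppose that $D_1\neq D_2$ lie over the same divisor $b$, with local equation $t$, and are of none of these kinds. Take a section of $a(\Theta+sD_1)$ which does not vanish on $D_1$, and multiply it by $t^{sa}$. We obtain a local section $v$ of $\cV_a$ with order $0$ on $D_1$ and order at least $sa$ on the other components over $b$.

Since $D_1$ has multiplicity one, $\cV_a$ has a local basis $v_j$, with orders $e_j$ on $D_1$, such that the restrictions of the $t^{-e_j}v_j$ to $D_1$ are independent over $\bC(b)$. As $D_1$ is not deep, at least half of the $e_j$ are at most $sa/2$. The corresponding products $vt^{-e_j}v_j$ are part of a local basis of $\cV_{2a}$, and they vanish to order at least $sa/2$ on $D_2$. So $D_2$ is deep, a contradiction.
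\end{proof}

\begin{lem}\label{mw}
Let $A$ be the Albanese variety of the generic fibre of $f$. Then $A(\bC(B))$ has bounded rank modulo the points of the $\bC$-trace.
\end{lem}

\begin{proof}
We may assume $\dim B>0$. By \eqref{sections}, $q=\dim A$ is bounded. Let $\omega_A$ be the sheaf of invariant differentials of the N\'eron model, defined in codimension one on $B$.

Pull-back of forms gives $\omega_A\subset f_*(\Omega_f(R_f))$ in codimension one. Indeed, at the generic point of a component of multiplicity $e$ over $\{t=0\}$, the variety $S$ is \'etale locally smooth over $B[t^{1/e}]$. It therefore maps to the N\'eron model of the base change, whose differentials contain $t^{(e-1)/e}\omega_A$ by \cite{Ed}. Lemma \ref{wronski} now bounds $\deg\omega_A$ from above.

The variety $(A\times A^\vee)^4$ is principally polarized over $k(B)$. Siegel modular forms over $\bQ$ of a bounded weight separate the points of the coarse moduli space, and they give sections of a bounded power of its Hodge line bundle \cite{FC}. Their ratios lie in $k(B)$ and have bounded height, so they are constant by (c). Thus $A$ is isotrivial.

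Let $\pi:\tilde B\to B$ be the normal cover defined by the level $3$ structures. It is defined over $k$, has bounded degree, and $A$ is constant on each of its components. The constant forms give an inclusion $\cO^q\subset\pi^*\omega_A$ which is not surjective along any ramification divisor, because inertia acts faithfully on them. So the branch divisor $D$ has bounded degree.

The $k$-sheaf $\Omega_B(D)\otimes\pi_*\cO$ therefore has bounded rank and bounded $\mmax$. By Cramer's rule, the coefficients expressing one of its sections over $k$ in terms of generically independent ones have bounded height. By (c) they are constant, so its $h^0$ is at most its rank. This bounds the irregularity of the resolutions of the components of $\tilde B$, and with it the rank of the group of homomorphisms from their Albanese varieties to a fixed abelian $q$-fold.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rank}]
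We use induction on $n$. Let $E$ be the union of the divisors of lemmas \ref{horizontal} and \ref{vertical} and the preimage of the divisor given by induction on $B$. Modulo the components of $E$, the classes that are numerically trivial on $F$ have bounded corank, by lemma \ref{horizontal}. Among them, the vertical classes have bounded corank, by lemma \ref{mw}. Vertical classes come from $B$ by lemma \ref{vertical}, so they have bounded rank.
\end{proof}

\section{Torsion and Calabi--Yau varieties}\label{sec:torsion}

We use the following recent theorems on complex projective varieties of fixed dimension.
\begin{enumerate}
\item[(A)] \cite[Theorem 11.1]{OA1}. A log canonical pair with $K+\Delta$ pseudo-effective has a good minimal model.
\item[(B)] \cite[Corollary 1.2]{HLS}; see also \cite{OA2}. If moreover the coefficients of $\Delta$ lie in a fixed finite set of rational numbers, there is a uniform $a$ such that $|a(K+\Delta)|$ is non-empty and defines the Iitaka fibration.
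\item[(C)] \cite[Corollary 1.5 and Theorem 1.7]{HLS}. Let $V$ be canonical with $K_V\sim0$. Its automorphisms act on $H^0(K_V)$ with bounded order. If $V\to Z$ is a contraction with $0<\dim Z<\dim V$, a bounded multiple of its moduli b-divisor is b-Cartier. If in addition $Z$ has a rationally connected resolution, then $Z$ is isomorphic in codimension one to a normal projective variety of bounded degree.
\item[(D)] \cite{LY}; see also \cite{GG}. Consider an abelian variety with trivial $\bC$-trace over the function field of a complex curve. The order of a rational torsion point is bounded in terms of the dimension and the genus.
\end{enumerate}

A \emph{character} of a smooth variety $U$ is an element of $H^1(U,\bQ/\bZ)$. We call it \emph{Albanese} if it comes from the Albanese variety of a smooth projective model. For $X$ normal and projective, $X_\reg$ has the same first Betti number as a resolution of $X$.

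\begin{prop}\label{cy}
Let $X$ be a klt projective $n$-fold with $K_X\sim_\bQ0$.
\begin{enumerate}
\item There is an integer $c$, depending only on $n$, such that $c\chi$ is Albanese for every character $\chi$ of $X_\reg$.
\item Suppose $K_X\sim0$. An automorphism of finite order which preserves the volume form and acts trivially on the Albanese torsor has order at most $c$.
\end{enumerate}
\end{prop}

We need a variant of \cite[Lemma 3.2]{HLS}.

\begin{lem}\label{cyfib}
Let $V$ be canonical with $K_V\sim0$, and let $P$ be ample. There is a rational fibration with $m\ge1$ and $\wid(P|_F)\le c\ses(P)$, such that no divisor pulled back from its base is big on $V$. It is preserved by the automorphisms that preserve $P$.
\end{lem}

\begin{proof}
Rescale so that $1\le\ses(P)\le2$, and apply lemma \ref{fibration} on a resolution $S$. We may assume that the reduced exceptional divisor $E$ of $S\to V$ has simple normal crossings.

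Suppose that $f^*P_B$ is big on $V$. Put $P'=(2n+1)P_B/\phi(w)$. Then $K_S+\frac12E+f^*P'$ is big, and its positive part $Q'$ satisfies $Q'\preceq(2n+1)P/\phi(w)$. By lemma \ref{overbase},
$$\vol(K_F+\tfrac12E|_F)=Q'^m\cdot F\le\bigl((2n+1)w/\phi(w)\bigr)^m .$$
The left side is at least $1/c$ by \cite[Theorem 1.3]{HMX}. This is a contradiction if $\phi$ grows fast enough.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cy}]
Statement (1) implies (2). Indeed, for $g$ as in (2), the map $X\to X/g$ is \'etale in codimension one and induces an isomorphism of Albanese varieties. So no nonzero multiple of its character is Albanese.

We prove (1) by induction on $n$. By \cite[Theorem 1.5]{HP}, $X$ has a quasi-\'etale cover which is the product of an abelian variety and of irreducible Calabi--Yau or symplectic varieties. Let $Y$ be one of the latter. It has irregularity zero, and its quasi-\'etale covers are of the same kind. Every smooth variety of smaller dimension dominated by $Y$ is rationally connected \cite[Proposition 4.2]{HLS}.

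We claim that an automorphism $g$ of $Y$ of finite order $e$ has $e\le c$. We may assume $\dim Y=n$. By (C) we may also assume that $g$ preserves the volume form. Then $V=Y/g$ is canonical, $K_V\sim0$, and $Y\to V$ is quasi-\'etale.

\smallskip
\emph{First case: $V$ has a nonzero movable divisor which is not big.} By (A), after small modifications of $V$ and $Y$ there is a contraction $V\to Z$ with $0<\dim Z<n$. Let $Y\to\tilde Z\to Z$ be the Stein factorization.

If the cyclic cover $\tilde Z\to Z$ has ramification index $r$ along a divisor, all multiplicities of $V\to Z$ over that divisor are divisible by $r$. So its coefficient in the discriminant lies in $[1-1/r,1)$. These coefficients belong to a fixed finite set, by (C), the ACC for thresholds \cite{HMX} and the global ACC \cite[Theorem 1.6]{BZ}. Hence $r\le c$, and a bounded multiple of the character of the cover is unramified in codimension one. By (C), the finite group $H_1(Z_\reg,\bZ)$ takes finitely many values. So the cover has bounded degree, and after replacing $g$ by a bounded power we may assume that it acts trivially on $\tilde Z$.

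A further bounded power acts on the Albanese torsor of the generic fibre of $Y\to\tilde Z$ as translation by a torsion point. The Albanese variety of that fibre has trivial trace, since $Y$ has irregularity zero. By (C) and the Lefschetz theorem, it still has trivial trace on a general complete intersection curve of bounded genus in a model of $\tilde Z$. By (D) the torsion point has bounded order. The claim now follows from (2) for the fibre.

\smallskip
\emph{Second case: every nonzero movable divisor on $V$ is big.} Take an ample $P$ on $V$ with $1\le\ses(P)\le2$. By lemma \ref{cyfib}, $\wid(P)\le c$. Let $W$ be the quotient of $Y\times Y$ by the diagonal action of $g$. It is a quasi-\'etale cyclic cover of $V\times V$ of degree $e$. Let $P_W$ be the pull-back of $P\boxtimes P$.

The fibration of $W$ given by lemma \ref{cyfib} descends to $V\times V$. Every divisor class on $V\times V$ is a sum of classes from the two factors. If it is movable and not big, one of the two is zero. So the fibres $F$ are preimages of subvarieties of one factor. Therefore $P_W^m\cdot F\ge e$, and
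$$\ses(P_W)\ge e^{1/2n}/c .$$
It remains to bound $\ses(P_W)$ from above.

Let $t<\ses(P_W)$ be rational and put $j=ta$, with $a$ large and divisible. Choose $R=\binom{j+2n-1}{2n}$ sections of $aP_W$ whose jets of order $<j$ are independent at a general point. Since $K_W\sim0$, their Wronskian is a nonzero section of $RaP_W$.

Let $\Delta$ be one of the $e$ components of the preimage of the diagonal. Its conormal bundle is $\Omega_V$, which is semistable of degree zero by Miyaoka's theorem. By lemma \ref{count}, vanishing to order $2j$ along $\Delta$ imposes at most $cj^na^n$ conditions. If $t$ is large in terms of $n$, this is less than $R/2$. So the Wronskian vanishes to order at least $jR/2$ along each $\Delta$. Take its norm to $V\times V$ and restrict it to $V\times\{x\}$, with $x$ very general. We get $t/2\le\wid(P)\le c$. This proves the claim.

\smallskip
Finally, let $\chi$ be a character of $\Pi=\pi_1(X_\reg)$. Choose a quasi-\'etale Galois cover $X'\to X$, with group $G$, which kills $\chi$ and dominates the product cover. Let $X'\to Y_j$ be the Stein factorizations of the projections, with $Y_0$ abelian. The map $X'\to\prod Y_j$ is quasi-\'etale, and a subgroup $G_0\subset G$ of index at most $n!$ acts compatibly on all the $Y_j$; see the lemma on equivariant comparison with the factors in \cite[\S3]{OA2}.

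The preimage $\Pi_0\subset\Pi$ of $G_0$ acts on the universal cover of $Y_0$ through a crystallographic group. Let $\delta$ be in the kernel. By the claim, a bounded power of $\delta$ acts trivially on all the $Y_j$, so it is identified with an element of $\prod_{j\ge1}\pi_1(Y_{j,\reg})$. By the claim again, the finite quotients of these groups have bounded exponent. So a bounded power of $\delta$ lies in $\pi_1(X'_\reg)$.

Thus a bounded multiple of $\chi|_{\Pi_0}$ factors through the crystallographic group, whose lattice has bounded index. On the preimage of the lattice it lifts to a homomorphism to $\bQ$. Corestriction gives (1).
\end{proof}

\begin{prop}\label{torsion}
For a gap sequence there is, after blowing up, a small reduced divisor $E$ with the following properties. Its components are independent in $\NS(S)$, and the quotient of $\NS(S)$ by them has bounded rank and torsion of bounded exponent.
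\end{prop}

\begin{proof}
Let $E_0$ be given by proposition \ref{rank}; we may assume that it is reduced with simple normal crossings. For a rational fibration $S\dashrightarrow B$ over $k$, let $\Gamma_B$ be the group of characters of the field $\bC(B)$ whose pull-backs are unramified on $S\setminus E_0$. We prove by induction on $\dim B$:

\smallskip
\emph{There is an invariant set $\Sigma_B$ of boundedly many divisorial valuations such that every $\chi\in\Gamma_B$ unramified at $\Sigma_B$ has a bounded multiple which is Albanese.}
\smallskip

Choose smooth models such that $f:S\to B$ is a morphism whose exceptional divisors have degree $0$, and such that the union $D$ of the branch divisors of $\Gamma_B$ has simple normal crossings. A component over $D$ is multiple, or lies in $E_0$, or has degree $0$. Since $f^*K_B+R_f$ maps to an exterior power of $\Omega_S$, the degree of $K_B+\frac12D$ is bounded above. By (B) and (c), its Iitaka dimension is at most $0$.

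Suppose that $K_B+\frac14D$ is pseudo-effective. By (A) it is $\bQ$-effective. So the minimal model of $(B,\frac12D)$ contracts $D$, and it is klt with $K\sim_\bQ0$. By proposition \ref{cy} we can take $\Sigma_B=\emptyset$.

Otherwise the minimal model program for $(B,\frac14D)$ over $k$ ends with a Mori fibre space over some $B_1$. Its general fibre $F$ is a $\frac34$-lc log Fano variety, so it lies in a bounded family \cite[Theorem 1.1]{Bi}. Hence $D$ has boundedly many horizontal components on this model; put them in $\Sigma_B$. The finite group $H_1(F_\reg,\bZ)$ is bounded as well. So, if $\chi$ is unramified along these components, a bounded multiple of $\chi$ comes from some $\chi_1\in\Gamma_{B_1}$.

By Noether normalization, $k(B)$ has bounded degree over a purely transcendental extension of $k(B_1)$. Add to $\Sigma_B$ all the extensions of the Gauss valuations attached to $\Sigma_{B_1}$. Their ramification indices are bounded. So if $\chi$ is unramified at $\Sigma_B$, a bounded multiple of $\chi_1$ is unramified at $\Sigma_{B_1}$. This completes the induction.

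Now take $B=S$. Let $E$ be obtained from $E_0$ by removing the components which contain the centre of some valuation in $\Sigma_S$. There are at most $n|\Sigma_S|$ of them, so the rank stays bounded. Modulo Albanese characters, $H^1(S\setminus E,\bQ/\bZ)$ has bounded exponent. By the Gysin sequence, a relation among the components of $E$ would give a divisible subgroup of this quotient, and the torsion of $\NS(S)$ modulo these components is a subquotient of it.
\end{proof}

\section{Galois descent for linear systems}\label{sec:descent}

\begin{lem}\label{rational}
Let $S$ be a smooth projective $n$-fold over $k$ with a zero-cycle of degree $i$. Suppose that the base of its maximal rationally connected fibration has Kodaira dimension $0$ (it may be a point). Then there is an integer $c$, depending only on $n$, such that $ci\lambda$ is the class of an integral $k$-divisor for every invariant $\lambda\in\NS(S)$.
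\end{lem}

\begin{proof}
By taking norms we may assume that $S(k)\ne\emptyset$, and we may make field extensions of bounded degree. We must bound the order of the obstruction $\xi\in H^1(k,\Pic^0S)$ of $\lambda$. It dies in $H^1(k,\Pic S_\kbar)$.

A succession of Mori fibre spaces over $k$ leads from $S$ to the base $B$ in the statement, and $\Pic^0B=\Pic^0S$. By \cite{Bi}, each generic fibre has a smooth point of bounded degree. So the kernel of $\Br k(B)\to\Br k(S)$ has bounded exponent. For a variety with a rational point, $H^1(k,\Pic)$ is the algebraic Brauer group modulo constants. Hence, after replacing $\xi$ by a bounded multiple, it dies in $H^1(k,\Pic B_\kbar)$.

By (A) and (B), $B$ has a minimal model whose index one cover $X$ has bounded degree. After a bounded extension, a functorial resolution $\tilde X$ has a rational point. By \cite[\S8]{Ka1}, the abelian variety $A=\Aut^0X$ maps onto the Albanese variety of $X$ by an isogeny. Its kernel has bounded exponent, by proposition \ref{cy}(2). So the orbit of the point induces a map $\Pic^0B\to\Pic^0\tilde X\to\Pic^0A$ which has a left inverse up to a bounded factor.

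The image of $\xi$ dies in $H^1(k,\Pic A_\kbar)$, so it is the obstruction of an invariant class $[L]\in\NS(A)$. It is killed by $2$, because $L\otimes[-1]^*L$ is invariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{variety}]
We have $\ses(\Hbar)\ge1$. By \eqref{jets}, the positive part $Q$ of $K_S+(n+2)\Hbar$ is adjoint and $\Hbar\preceq Q$. Put $\alpha=Q^{n-1}/Q^n$. It suffices to find a non-constant $u\in k(S)$ of height bounded in terms of $n$ and $i$. Indeed, on a model where $u$ is a morphism its polar divisor $D$ is nef, and Siu's inequality \cite[2.2.15]{La} gives $D\preceq n(\deg D)Q$.

If there is no such bound, lemma \ref{cotangent}(1) shows that we have a gap sequence. Let $E$ be as in proposition \ref{torsion}, and consider the sequence
$$0\to\bZ^E\to\NS(S)\to\NS(S)/\bZ^E\to0 ,$$
where $\bZ^E$ is free on the components of $E$. By Minkowski's theorem, the Galois group acts on the last term modulo torsion through a group of bounded order. The torsion has bounded exponent. So there is a sum of $a$ conjugates of $H$, with $a\ge n+2$ bounded, whose class in the last term is invariant.

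Since $\bZ^E$ is a permutation module, its $H^1$ vanishes. So this class lifts to an invariant $\lambda\in\NS(S)$. Averaging, we find
$$\lambda\equiv a\Hbar+\sum_{D\subset E}r_DD,$$
where the $r_D$ are rational and constant on Galois orbits. After subtracting $\sum\lfloor r_D\rfloor D$ we may assume $0\le r_D<1$. Then $\lambda$ has bounded degree and $\ses(\lambda)\ge n+2$.

The canonical class of the base of the maximal rationally connected fibration is pseudo-effective, and its degree is bounded above by (a). So it has Kodaira dimension $0$, by (B) and (c). By lemma \ref{rational}, a bounded multiple of $\lambda$ is the class of a $k$-divisor $L$. Then $K_S+L$ has bounded degree and $h^0(K_S+L)\ge2$. This contradicts (c).
\end{proof}

\section{Gonality and ambient varieties}\label{sec:hulls}

Fix $\varepsilon>0$ and $i$. Consider a sequence of curves $C$ as in Theorem \ref{main}, together with a non-principal ultrafilter; all statements refer to almost all terms. Put $d=\ggamma$. A quantity is \emph{moderate} if it is at most $d^{1+\varepsilon}(\log3d)^b$ for some fixed $b$. We shall show that $\gamma$ is moderate. Since the sequence and $\varepsilon$ are arbitrary, this implies Theorem \ref{main}.

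A \emph{hull} consists of a smooth projective variety $S$ of bounded dimension $r$, a non-constant morphism $C\to S$, and a base-point-free divisor $H$ whose map is unramified at the image $\eta$ of the generic point of $C$. We modify $S$ freely away from $\eta$.

Put $\Theta=K_S+(r+2)H$. Both $H$ and $\Theta-H$ are free at $\eta$, so the map to the ample model of $\Theta$ is an isomorphism near $\eta$. The \emph{size} of the hull is the degree on $C$ of the positive part of $\Theta$. Thus the ratio of two sections of $a\Theta$ which do not vanish on $C$ has degree on $C$ at most $a$ times the size. A hull is \emph{moderate} if its size is. It is \emph{tight} if, for every fixed $a$, no nonzero section of $a\Theta$ vanishes on $C$.

\begin{lem}\label{hulls}
\begin{enumerate}
\item The product of two hulls is a hull, of size at most $c$ times the sum of the sizes.
\item Let a member of $|a\Theta|$ contain $C$ and be smooth at $\eta$. Then its component through $\eta$ is a hull, of size at most $a+1$ times that of $S$.
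\item Every moderate hull contains a tight moderate hull.
\item Let $S$ be a tight moderate hull. Let $x=(x_j):S\to(\bP^1)^l$ be a morphism, with fibre classes $H_j$, such that $H-\sum H_j$ is free. Then the normalization $S_1$ of the image, with the divisor $\sum H_j$, is a moderate hull, and $S\to S_1$ is smooth at $\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), note that $c(\Theta_1+\Theta_2)-\Theta$ is free at $\eta$.

For (2), apply adjunction to the normalization of the component on the ample model of $\Theta$. The different is effective. So the sections of a multiple $j\Theta_1$ of the new adjoint divisor are sections of $j(a+1)\Theta$ on this normalization, compatibly with restriction to $C$.

For (3), suppose that $D\in|a\Theta|$ contains $C$. We first lower its multiplicity, as in \cite{EV}. Let $t\le1$ be its log canonical threshold at $\eta$, and take $D'\in|a\Theta|$ not containing $\eta$. The multiplier ideal $\mathcal J$ of $tD+(1-t)D'$ has order between $1$ and $r$ at $\eta$. By Nadel vanishing and Castelnuovo--Mumford regularity on the ample model of $H$, the sheaf $\mathcal J(K_S+a\Theta+(r+2)H)$ is generated at $\eta$. So some section of $(a+1)\Theta$ has order between $1$ and $r$ there.

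Write this section as $v\omega^{a+1}$, where $\omega\in H^0(\Theta)$ does not vanish at $\eta$. For general ratios $y_j$ of sections of $H$, with a common denominator, $dv\wedge dy_2\wedge\dots\wedge dy_r$ gives a section of $(2a+3)\Theta$ whose order is one less. After at most $r$ such steps the order is $1$. Now apply (2) and induction on $r$.

For (4), let $x_1,\dots,x_b$ be a transcendence basis among the $x_j$, and complete it with general functions $y_j$ as above. The form $dx_1\wedge\dots\wedge dx_b\wedge dy_{b+1}\wedge\dots\wedge dy_r$ gives a nonzero section of $c\Theta$. By tightness it does not vanish at $\eta$. So near $\eta$ the other $x_j$ are analytic functions of $x_1,\dots,x_b$, which gives the local assertions. Taking the wedge product with $dy_{b+1}\wedge\dots\wedge dy_r$ embeds $H^0(j\Theta_1)$ in $H^0(cj\Theta)$, and this bounds the size.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
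Let $f_j\in\kbar(C)$ be the Galois conjugates of a function of degree $d$. A hull \emph{of} a set $J$ of indices is a hull with morphisms $x_j:S\to\bP^1$, for $j\in J$, which restrict to the $f_j$ and are such that $H-\sum_{j\in J}H_j$ is free. A bounded set $I$ is \emph{independent} if the $x_j$ are algebraically independent on every moderate hull of $I$.

Sets with one element are independent. Put $n=\lceil1/\varepsilon\rceil$ and $e=\lceil((n+1)d)^{1/n}\rceil$. Since $(e+1)^{n+1}>(n+1)ed+1$, any $n+1$ of the $f_j$ satisfy a relation of degree at most $e$ in each variable. Such a relation of least total degree is smooth at $\eta$, so by lemma \ref{hulls}(2) it defines a moderate hull. Hence there is an independent set $I$ of maximal cardinality $r\le n$.

\smallskip
\emph{Construction of the variety.} For $j\notin I$, the set $I\cup\{j\}$ is not independent. By parts (3) and (4) of the lemma it has a moderate hull $S_j$ of dimension $r$, generated by these coordinates, and \'etale over $(\bP^1)^I$ at $\eta$. The bound on the size is uniform in $j$, as one sees by choosing the worst $j$ for each term of the sequence.

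For a set $J$, let $S_J$ be the component through $\eta$ of the fibre product of the $S_j$, $j\in J\setminus I$, over $(\bP^1)^I$. Form it by repeatedly merging pairs. By (1) and (2), its size is at most $|J|^c$ times the largest size of the $S_j$. So $S_J$ is moderate when $|J|=O(\log3d)$. It is then tight, by (3) and the independence of $I$.

The direct image of $K_{S_J}$ on $(\bP^1)^I$ becomes globally generated after a twist by $\cO(r+1,\dots,r+1)$, and its rank is the degree of $S_J\to(\bP^1)^I$. So this degree is at most $h^0(\Theta)$, which by tightness is at most the size plus one.

Now add indices one at a time, as long as the degree grows. It at least doubles at each step, so the process stops at a set $J_0\supset I$ with $O(\log3d)$ elements. Then $K=\bC(S_{J_0})$ contains every $x_j$. For each $J\supset J_0$, the hull $S_J$ has the function field $K$ and the same local ring $\cO$ at $\eta$.

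\smallskip
\emph{Descent of the variety.} Let $\sigma\in\Aut(\bC/k)$, let $j$ be any index, and put $J=J_0\cup\sigma J_0\cup\{j\}$. Both $S_J$ and the conjugate $S'=\sigma(S_{\sigma^{-1}J})$ are moderate hulls of $J$. Let $T$ be a tight moderate hull inside their product.

The difference of the two lifts of each $f_l$, $l\in J$, gives a section of $\Theta$ on $T$ which vanishes on $C$. So the two lifts agree on $T$. Since $I$ and $\sigma I$ are independent, $T$ dominates both factors, and by (4) it is smooth over both at $\eta$. Hence the $x_l$ satisfy the same relations on $S_J$ and on $S'$, and the resulting birational map identifies the local rings at $\eta$.

This birational map does not depend on $j$. It follows that $x_j\mapsto x_{\sigma j}$ defines a semilinear action on $K$. It preserves $\cO$ and commutes with restriction to $C$. The ideal of relations among the $x_j$ therefore descends to $k$, in the form of affine space that permutes the coordinates. We obtain a smooth projective $k$-variety $S$ with function field $K$ over $\bC$, and a $k$-morphism $C\to S$ with local ring $\cO$ at $\eta$. We may assume that all the $x_j$ are morphisms on $S$. The divisor of degree $i$ on $C$ gives a zero-cycle of degree $i$ on $S$.

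\smallskip
\emph{The function.} Apply Theorem \ref{variety} to $\sum_{j\in I}H_j$. It gives a non-constant $u\in k(S)$ with polar divisor $D\preceq c(r,i)(K_S+(r+2)\Hbar)$.

Choose a set $J_1$ of $r$ indices which maximizes the intersection number of the corresponding $H_j$, and let $H'$ be their sum. Then $H_j\cdot H'^{\,r-1}\le H'^{\,r}$ for every $j$. By Siu's inequality $H_j\preceq rH'$, and so $\Hbar\preceq r^2H'$.

Let $H$ and $\Theta$ belong to the tight moderate hull $S_{J_0\cup J_1}$. On a common resolution we have $D\preceq a\Theta$, with $a$ a bounded integer. Then
$$(a+1)\Theta-D=K_S+(r+2)H+(a\Theta-D)$$
has a nonzero section. So $u$ is the ratio of two independent sections of $(a+1)\Theta$. By tightness they stay independent on $C$. Thus $u|_C$ is a non-constant element of $k(C)$ of moderate degree.
\end{proof}

\end{document}
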